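\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathcal R}
\newcommand{\p}{\partial}

\begin{document}

\title{The singular two-component fifth order generalizations of the Kupershmidt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the homogeneous polynomial two-component fifth-order systems that reduce to the Kupershmidt equation, have a leading matrix with eigenvalues $1$ and $0$, and admit a symmetry of the same type whose order is prime to $5$ and at least $7$. The second field may have any positive weight. Non-triangular systems exist only for the weights $2/k$, and for each positive integer $k$ there are exactly seven. Three of the seven families contain systems of Talati and Wazwaz, and four are new. We construct an infinite commuting hierarchy for each. We also show that each splits into the scalar Sawada--Kotera or Kaup--Kupershmidt equation and one first-order equation.
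\end{abstract}

\section{Introduction}

An evolution system is integrable in the symmetry sense when it has symmetries of arbitrarily high order. For scalar homogeneous polynomial equations of positive weight this property is completely understood \cite{SW}. Apart from potential forms, three integrable fifth-order equations have no third-order symmetry. They are the Kaup--Kupershmidt equation
\begin{equation}\label{KK}
T_t=T_{5x}+10TT_{3x}+25T_xT_{xx}+20T^2T_x,
\end{equation}
the Sawada--Kotera equation
\begin{equation}\label{SK}
T_t=T_{5x}-5TT_{3x}-5T_xT_{xx}+5T^2T_x,
\end{equation}
and the Kupershmidt equation
\begin{equation}\label{Kup}
u_t=K=DJ,\qquad J=u_4+5u_1u_2-5u^2u_2-5uu_1^2+u^5 .
\end{equation}
Here $D$ is the total $x$-derivative and $u_j=D^ju$.

Two-component generalizations of these equations were found by Mikhailov, Novikov and Wang \cite{MNW1} and by Talati \cite{T}. Talati and Wazwaz \cite{TW} gave four more systems. Three of them are \emph{singular}: the matrix of their fifth-order terms has eigenvalues $1$ and $0$. All three reduce to (\ref{Kup}) or its potential form. Two come from a classification, also stated in \cite{cl}, of the systems in potential form that have equal weights, are symmetric in their components and admit a seventh-order symmetry. The third lies outside that class.

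Recently Mikhailov, Novikov and Wang \cite{MNW2} classified, under technical assumptions, the homogeneous two-component hierarchies that start at order $3$ or $5$. As they summarize their list, its S-integrable members are related either to Drinfeld--Sokolov hierarchies of rank two or to triangular systems containing the KdV equation. The singular hierarchies studied below, which lie over (\ref{KK}) and (\ref{SK}), are of neither kind.

In this work we determine the singular generalizations of (\ref{Kup}). Compared with \cite{TW}, we do not assume potential form, symmetry between the components, equal weights, or that the symmetry has order seven. The proof needs no computer algebra. It uses the symbolic method of \cite{SW} and the Miura maps of Fordy and Gibbons \cite{FG}. Reducing coupled systems to triangular form by such maps is a known device, used extensively in \cite{TsW}. Linear extensions of a scalar equation, which form our first step, were studied by Kupershmidt \cite{Ku}.

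\section{New homogeneous fifth-order integrable systems}

Let $k$ be a positive integer, let $\kappa\in\{1,-2\}$, and write $\bar\kappa=-1-\kappa$ for the other value. Put
\begin{equation}\label{miura}
\sigma=v^k,\qquad T=u_x-\tfrac{\kappa}{2}u^2-\sigma,\qquad h=T_{xx}+\tfrac{3\kappa+5}{2}T^2 .
\end{equation}
Our systems are
\begin{equation}\label{sys}
\begin{pmatrix}u\\ v\end{pmatrix}_t=
\begin{pmatrix}(h_x+\kappa uh)_x+\sigma\Theta\\[2pt]
(\kappa h+\Theta)v_x+\frac1k(2\kappa h_x+\Theta_x-\kappa u\Theta)v\end{pmatrix},
\end{equation}
with $\Theta$ taken from the following table. The label $m$ is explained in Section 2.1.
\[
\begin{array}{c|r|r|l}
 &\kappa&m&\Theta\\ \hline
\mathrm{I}&1&1&0\\
\mathrm{II}&-2&-2&0\\
\mathrm{III}&-2&1&3(T_{xx}-uT_x)\\
\mathrm{IV}&1&0&-h\\
\mathrm{V}&-2&0&2h\\
\mathrm{VI}&1&-2&-3\big(T_{xx}+2uT_x+3(T+\frac12u^2)^2\big)\\
\mathrm{VII}&-2&1&3(T_{xx}-uT_x)+\frac32\sigma T
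\end{array}
\]

For $k=2$, up to a scaling of $v$, the first three rows are the singular systems of \cite{TW}. In their variables:
\begin{itemize}
\item their second system is III with $\sigma=-v^2/2$ and the right side multiplied by $4$;
\item the canonical form of their third system is II with $u=-2w$, $\sigma=-2z^2$;
\item the canonical form of their fourth system is I with $u=2w$, $\sigma=z^2$.
\end{itemize}
To our knowledge IV--VII are new.

The class that we classify consists of the systems
\begin{equation}\label{class}
u_t=K+f,\qquad v_t=g,
\end{equation}
that are homogeneous when $u$ and $D$ have weight $1$ and $v$ has a weight $\omega>0$. Here $f$ and $g$ are complex differential polynomials in $u,v$ that vanish for $v\equiv0$, and $g$ does not contain the term $v_{5x}$.

A \emph{symmetry of order $n$} is a homogeneous polynomial flow that commutes with (\ref{class}), whose first component contains the term $u_{nx}$ and whose second does not contain $v_{nx}$. Systems are \emph{equivalent} if they are related by a scaling of $v$ and, when $1/\omega$ is an integer, a change $u\to u+cv^{1/\omega}$. A system is \emph{triangular} if it is equivalent to one with $f=0$.

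\begin{theo}\label{main}
Suppose that a non-triangular system (\ref{class}) has a symmetry of order $n\ge7$ with $5\nmid n$. Then $k=2/\omega$ is an integer, and the system is equivalent to exactly one of I--VII.
\end{theo}

\begin{theo}\label{int}
For every $k$, each of I--VII has commuting symmetries of all orders $n\geq5$ prime to $6$, and infinitely many conservation laws. The function $T$ in (\ref{miura}) satisfies (\ref{KK}) if $\kappa=1$ and (\ref{SK}) if $\kappa=-2$. Once $T$ is known, $u$ satisfies a first-order equation.
\end{theo}

We prove Theorem \ref{int} in this section and Theorem \ref{main} in the next.

\subsection{Known results and notation}

Let $\R$ be the ring of differential polynomials in $u$. A prime denotes $D$. We use two known facts.

\medskip\noindent(A) \cite{SW} Equation (\ref{Kup}) has a homogeneous polynomial symmetry $K_n=u_n+\cdots$ of order $n>1$ exactly when $n$ is prime to $6$. It is unique, and the corresponding derivations $\p_n$ commute.

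\medskip\noindent(B) \cite{FG,DS} For both values of $\kappa$ we have $K_n=DJ_n$ with $J_n=(D+\kappa u)h_{\kappa,n}$. Here $h_{\kappa,n}$ is the variational derivative of a conserved density of (\ref{KK}) or (\ref{SK}), evaluated at $T=u_x-\kappa u^2/2$, and $h_{\kappa,5}=h$. This $T$ satisfies
\[
\p_nT=S_n(T):=(D^3+2\kappa TD+\kappa T_x)h_{\kappa,n},
\]
which is the commuting hierarchy of (\ref{KK}) or (\ref{SK}).

\medskip
Fix $m\in\{0,1,-2\}$. Put $a_n=mh_{m,n}$, with $a_n=0$ for $m=0$, and $I_n=J_n-ua_n$. Then $a_n'=mI_n$. Introduce potentials by
\[
\varphi_x=u,\quad \p_n\varphi=J_n,\qquad X_x=e^{m\varphi},\quad \p_nX=a_ne^{m\varphi}.
\]
The equations for $X$ at two different times are compatible, because $D+\lambda u$ is injective on $\R$ for $\lambda\neq0$.

The operators $\delta_n=\p_n-a_nD$ are the time derivatives at fixed $X$. They therefore commute with one another and with $e^{-m\varphi}D$, and $\delta_n\varphi=I_n$. Put
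\[
\delta_n^\chi=\delta_n+\chi I_n=e^{-\chi\varphi}\delta_ne^{\chi\varphi}.
\]
We call a pair $(P_l,P_n)$ in $\R$ a \emph{cocycle of charge $\chi$} if $\delta_n^\chi P_l=\delta_l^\chi P_n$. The pair $(I_l,I_n)$ is a cocycle of every charge. Moreover
\begin{equation}\label{shift}
\delta_n^{\chi-m}(D+\chi u)=(D+\chi u)\,\delta_n^\chi ,
\end{equation}
so $D+\chi u$ sends cocycles of charge $\chi$ to cocycles of charge $\chi-m$.

The \emph{symbol} of a term of degree $d$ in $u$ is obtained by replacing $u_{j_1}\cdots u_{j_d}$ by the symmetrization of $\xi_1^{j_1}\cdots\xi_d^{j_d}$. On the part of lowest degree, $\p_n$ and $\delta_n^\chi$ multiply the symbol by $p_n=\sum\xi_i^n$.

\subsection{Integrability of the systems I--VI}

Fix $\kappa$ and regard $\R$ as $\mathbb C[u,T,T_x,\dots]$, with $Du=T+\kappa u^2/2$. The derivative $\p_u$ at fixed $T,T_x,\dots$ satisfies $\p_uD=(D+\kappa u)\p_u$. In these variables $K_n$ becomes
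\[
K_n^\circ=h_{\kappa,n}''+\kappa uh_{\kappa,n}'+\kappa\big(T+\tfrac\kappa2u^2\big)h_{\kappa,n},
\qquad \p_uK_n^\circ=\kappa J_n .
\]

Now treat $T$ and $u$ as independent unknowns, put $\sigma=u_x-\kappa u^2/2-T$, and consider
\begin{equation}\label{first}
T_{t_n}=S_n(T),\qquad u_{t_n}=K_n^\circ+\Phi_n ,
\end{equation}
where $\Phi_n$ is a sum of powers $\sigma^\varepsilon$, $\varepsilon\ge1$, with coefficients in $\R$. We let $D$ and $\p_n$ act on these coefficients only. The true $x$-derivative of a coefficient $P$ is $P'+\sigma\p_uP$, so
\begin{equation}\label{sigma}
\sigma_{t_n}=\sigma_x\,\p_\sigma\Phi_n+\sigma(\kappa J_n+\p_u\Phi_n)+(D-\kappa u)\Phi_n .
\end{equation}
Computing the mixed derivatives of $u$, we find that the flows $t_l$ and $t_n$ commute exactly when
\begin{equation}\label{comm}
\p_n\Phi_l+(\kappa J_l+\p_u\Phi_l)(\Phi_n-\sigma\p_\sigma\Phi_n)+(\p_\sigma\Phi_l)(D-\kappa u)\Phi_n
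\end{equation}
is symmetric in $l$ and $n$.

\begin{prop}\label{p1}
For every $(\kappa,m)$, the flows (\ref{first}) with $\Phi_n=\sigma a_n$ commute. For $n=5$ they are the systems I--VI.
\end{prop}

\begin{proof}
Expression (\ref{comm}) equals $\sigma(\p_na_l+a_la_n'-\kappa ua_la_n)$. It is symmetric because $[\delta_l,\delta_n]=0$.

For $n=5$ we have $K_5^\circ=(h_x+\kappa uh)_x-\kappa\sigma h$. So (\ref{first}) and (\ref{sigma}) give (\ref{sys}) with $\Theta=a_5-\kappa h$. This is $0$ for $m=\kappa$ and $-\kappa h$ for $m=0$. For $m=\bar\kappa$, substitute $u_1=T+\kappa u^2/2$ in
\[
h_{1,5}+2h_{-2,5}=3(u_3+uu_2+2u_1^2-2u^2u_1)
\]
to obtain III and VI.
\end{proof}

These six systems can be solved explicitly in terms of the scalar one. Let $r(x,t;C)$ be the general solution of the Riccati pair $r_x=T+\kappa r^2/2$, $r_t=K_5^\circ$, and let $X(x,t;C)$ be its potential. Then $u=r(x,t;C(x,t))$ solves (\ref{first}) exactly when $C_t=a_5C_x$. Locally, the solutions of this equation are given by an arbitrary relation between $C$ and $X(x,t;C)$.

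\subsection{Integrability of the system VII}

\begin{prop}\label{p2}
Let $(\kappa,m)=(-2,1)$. There are $Z_n=u_{n-4}+\cdots$ in $\R$, with $Z_5=T$, such that
\[
\p_ua_n=-3Z_n',\qquad \p_uZ_n=0,\qquad \delta_lZ_n=\delta_nZ_l .
\]
The flows (\ref{first}) with $\Phi_n=\sigma a_n+\frac32\sigma^2Z_n$ commute, and for $n=5$ they give VII.
\end{prop}

\begin{proof}
Put $\beta_n=\p_ua_n$. Apply $\p_u$ once and then twice to $(D+u)a_n=(D-2u)h_{-2,n}$. This gives
\[
(D-u)\beta_n=-(a_n+2h_{-2,n}),\qquad (D-3u)\p_u\beta_n=0 .
\]
Hence $\p_u\beta_n=0$ and $(D-2u)(D-u)\beta_n=-3I_n$. By (\ref{shift}) and injectivity, $(\beta_l,\beta_n)$ is a cocycle of charge $-1$.

Since $\delta_n^{-1}\beta=\p_n\beta-(a_n\beta)'$ and $\beta_5=-3T'$, the element $\beta_n$ is a conserved density of (\ref{Kup}). Its weight $n-2$ is odd and greater than $1$, and every such density is a total derivative. Indeed, its linear and quadratic parts are total derivatives for reasons of weight and parity. If its lowest part has degree $d\ge3$, then $p_5$ times its symbol vanishes on the hyperplane $\sum\xi_i=0$. As $p_5$ does not vanish identically there, that part is a total derivative too, and we may remove it and continue.

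Thus $\beta_n=-3Z_n'$ for some $Z_n=u_{n-4}+\cdots$. From $(D-2u)\p_uZ_n=0$ we get $\p_uZ_n=0$. By (\ref{shift}), $D$ annihilates $\delta_lZ_n-\delta_nZ_l$, which therefore vanishes.

Now take $\Phi_n=\sigma a_n+q\sigma^2Z_n$ and antisymmetrize (\ref{comm}). The coefficient of $\sigma$ vanishes as before. That of $\sigma^2$ is $q(\delta_nZ_l-\delta_lZ_n)=0$, and that of $\sigma^4$ vanishes because $\p_uZ_n=0$. The coefficient of $\sigma^3$ is
\begin{equation}\label{cubic}
q(Z_l\p_ua_n-Z_n\p_ua_l)+2q^2(Z_lZ_n'-Z_nZ_l')=(2q^2-3q)(Z_lZ_n'-Z_nZ_l'),
\end{equation}
which vanishes for $q=3/2$.
\end{proof}

By (\ref{sigma}), the flows of both propositions are polynomial in $u,v$ when $\sigma=v^k$. The conserved densities of the scalar equation pull back through (\ref{miura}). They remain nontrivial, because at $v=0$ their variational derivatives in $u$ are $-J_n$. This proves Theorem \ref{int}.

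\section{Completeness of the list}

From now on $n\ge7$ is prime to $30$, $t_5=t$ and $t_n=\tau$. Section 3.2 shows that this restriction on $n$ follows from the hypotheses.

\subsection{Three lemmas}

\begin{lem}\label{L1}
(i) If $P\in\R$ is homogeneous and $\delta_5^\chi P=0$ or $\delta_n^\chi P=0$, then $P$ is constant.

(ii) If $(P_5,P_n)$ is a homogeneous cocycle, and $P_5$ has weight at most $5$ and no constant or linear term, then $P_5=0$.

Both statements hold when $a_5,a_n$ are replaced by any elements without constant term.
\end{lem}

\begin{proof}
Part (i) follows from the terms of lowest degree. In (ii), suppose that $P_5$ has lowest degree $d\ge2$. The symbol of that part has degree at most $3$, and its product with $p_n$ is divisible by $p_5$. For $d=2$, the quartic $p_5/(\xi_1+\xi_2)$ is prime to $p_n$. For $d\ge3$, the quintic $p_5$ is irreducible and does not divide $p_n$. So the symbol vanishes.
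\end{proof}

\begin{lem}\label{L2}
If $(D+\lambda u)H=I_5$ with $H\in\R$, then $\lambda\in\{0,1,-2\}\setminus\{m\}$ and
\[
H=u_3-(\lambda+m)uu_2+\tfrac12(5+\lambda+m)u_1^2+\cdots .
\]
\end{lem}

\begin{proof}
We have $a_5=mu_3-m^2uu_2+\frac12m(5+m)u_1^2+\cdots$. Write $H=u_3+\alpha uu_2+\beta u_1^2+\gamma u^2u_1+\cdots$. The terms $uu_3$, $u_1u_2$, $u^2u_2$ and $uu_1^2$ give
\[
\alpha+\lambda=-m,\quad \alpha+2\beta=5,\quad \gamma+\lambda\alpha=m^2-5,\quad 2\gamma+\lambda\beta=-5-\tfrac12m(5+m).
\]
Elimination leaves $\lambda^2+\lambda m+m^2+\lambda+m-2=0$, whose roots are as stated.
\end{proof}

Call $y$ a \emph{field of charge $\chi$} if $\delta_jy=\chi I_jy$ for $j=5,n$. Equivalently, $y$ is $e^{\chi\varphi}$ times a function of $X$. Then $\nabla y=(D-\chi u)y$ is a field of charge $\chi+m$. Charges add under multiplication, and $\nabla$ is a derivation.

Let $L_j$ be either the linearization of $K_j$, in which case we put $\rho=1$, or the linearization of $S_j$ at $T=u_x-\kappa u^2/2$, in which case we put $\rho=2$. For a differential operator $Y$ over $\R$ acting on a field $y$, define the operator $d_jY$ by
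\[
(d_jY)y=(\p_j-L_j)(Yy).
\]
Then $d_5d_n=d_nd_5$ and $d_j(Y\circ\nabla)=(d_jY)\circ\nabla$. Let $\eta$ be the symbol of $D$. On the part of lowest degree, $d_j$ multiplies the symbol by
\[
E_j=\sum\xi_i^j-\Big(\eta+\sum\xi_i\Big)^j .
\]
In particular $d_j$ is injective.

\begin{lem}\label{L3}
Let $y$ be a field of charge $\chi$ and integer weight $p\ge\rho$. Let $Q_5,Q_n$ be operators, not both zero, such that $Q_jy$ has weight $\rho+j$ and $d_nQ_5=d_5Q_n$.

(a) If $\rho=1$, there is a constant $c\neq0$ such that either $p=1$ and $Q_j=d_j(c)$, or
\[
p=2,\qquad \lambda:=\chi-m\in\{1,-2\},\qquad Q_j\circ(D-\lambda u)=d_j(c).
\]
In the last formula $d_j(c)$ acts on a field of charge $\lambda$.

(b) If $\rho=2$ and $p\ge3$, then $\chi-(p-1)m=\bar\kappa$.
\end{lem}

\begin{proof}
By injectivity, $Q_5\ne0$ and it suffices to treat $j=5$. Put $\nu=p-\rho+1$ and $\chi_0=\chi-\nu m$. We first show that, on fields of charge $\chi_0$,
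\begin{equation}\label{cob}
Q_5\circ\nabla^\nu=d_5(c_0\nabla+c_1u)
\end{equation}
for some constants $c_0,c_1$.

The operator $Q_5\circ\nabla^{\nu-1}$ has weight $5$. Subtract $d_5(c_0)$ to remove its term $D^5$, and make the corresponding subtraction for $j=n$. The part linear in $u$ then has a symbol of degree $4$. For $d=1$ the greatest common divisor of $E_5$ and $E_n$ is $\eta$, so this symbol is $c_1E_5/\eta$. Compose with $\nabla$ and subtract $d_5(c_1u)$. What remains has weight $6$ and starts in some degree $d\ge2$, with a symbol of degree at most $4$. For $d\geq2$, $E_5$ is a Fermat quintic in at least three variables, hence irreducible. It does not divide $E_n$, as one sees on putting $\xi_2=\dots=\xi_d=0$. So the remainder is zero, which proves (\ref{cob}).

The fields $X^ie^{\chi_0\varphi}$ with $0\le i<\nu$ are annihilated by $\nabla^\nu$. By (\ref{cob}), the functions
\[
\psi_i=c_0\,iX^{i-1}e^{(\chi_0+m)\varphi}+c_1uX^ie^{\chi_0\varphi}
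\]
are therefore annihilated by $\mathcal E=\p_5-L_5$.

Let $\rho=1$. Direct expansion gives
\begin{align*}
e^{-\lambda\varphi}\mathcal E(ue^{\lambda\varphi})&=-5\lambda uu_4-(15\lambda+5)u_1u_3-(10\lambda+5)u_2^2+\cdots,\\
e^{-\lambda\varphi}\mathcal E(e^{\lambda\varphi})&=-5(\lambda-1)(\lambda+2)uu_3+\cdots,
\end{align*}
and, when $\mathcal E(e^{\lambda\varphi})=0$,
\[
e^{-(\lambda+m)\varphi}\mathcal E(Xe^{\lambda\varphi})=-5(\lambda+1)u_3+\cdots .
\]
The first expression is never zero, so $\psi_0$ gives $c_1=0$, and hence $c_0\neq0$. If $p\ge2$, then $\psi_1$ gives $\chi_0+m\in\{1,-2\}$. The function $\psi_2$ then excludes $p\ge3$. Cancelling one $\nabla$ in (\ref{cob}) proves (a).

Let $\rho=2$, so that $S_5=T_{5x}-5\bar\kappa TT_{3x}+\cdots$. The coefficient of $uu_4$ in $e^{-\lambda\varphi}\mathcal E(ue^{\lambda\varphi})$ is $5(\bar\kappa-\lambda)$. The coefficient of $u_4$ in $e^{-\lambda\varphi}\mathcal E(e^{\lambda\varphi})$ is $5\bar\kappa\ne0$. If $\chi_0\neq\bar\kappa$, then $\psi_0$ gives $c_1=0$ and $\psi_1$ gives $c_0=0$, contrary to $Q_5\neq0$. This proves (b).
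\end{proof}

\subsection{The terms linear in $v$}

Let (\ref{class}) satisfy the hypotheses of Theorem \ref{main}, and let $Av$ be the part of $g$ linear in $v$. The operator $A$ has no term with constant coefficient.

At $v=0$ the second component $g_0$ of the symmetry satisfies $\p_5g_0=Ag_0$. Its terms of lowest degree show that $g_0=0$. The symmetry therefore restricts to a symmetry of (\ref{Kup}). By (A), $n$ is prime to $6$ and, after scaling $\tau$, the restriction is $K_n$.

The linear parts $v_t=Av$ and $v_\tau=Bv$ satisfy
\begin{equation}\label{zc}
A_\tau-B_t+[A,B]=0 .
\end{equation}
Write $A=\alpha D^i+\cdots$ and $B=\beta D^l+\cdots$, where $i\le4$. If $i,l\ge2$, then (\ref{zc}) gives $i\alpha\beta'=l\beta\alpha'$, so $\alpha^l/\beta^i$ is constant. Comparing weights gives $5l=in$, which is impossible. If $i\ge2$ and $B=bD+b_0$, then
\begin{equation}\label{lead}
\alpha_\tau=b\alpha'-ib'\alpha .
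\end{equation}
The terms of lowest degree exclude this, because neither $\alpha$ nor $b$ has a constant term. The case $l\ge2>i$ is symmetric.

Thus $A=aD+a_0$ and $B=bD+b_0$. By (\ref{zc}), the operators $\p_5-aD$ and $\p_n-bD$ commute. With respect to them, the three pairs
\[
(a_0,b_0),\qquad (a',b'),\qquad (J_5-ua,\;J_n-ub)
\]
are cocycles of charge $0$. The first member of each has weight $5$, and $J_5-ua$ contains $u_4$. By Lemma \ref{L1}, the first two pairs are constant multiples of the third. Call the multiples $\chi_v$ and $m$.

We obtain $(D+mu)a=mJ_5$ and $(D+mu)b=mJ_n$. If $m\ne0$, the case $I_5=J_5$ of Lemma \ref{L2} gives $m\in\{1,-2\}$. In all cases $a=a_5$ and $b=a_n$. So, to first order, $v$ is a field of charge $\chi_v$.

\subsection{The first coupling term}

Consider the polynomials of degree $e\geq1$ in $v,\nabla v,\nabla^2v,\dots$ with constant coefficients. They form a graded torsion-free module over $\mathbb C[\nabla]$, which is therefore free. Choose a homogeneous basis $y_i$. An element containing $r$ symbols $\nabla$ is a field with
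\begin{equation}\label{wc}
\text{weight } e\omega+r,\qquad \text{charge } e\chi_v+rm .
\end{equation}
The only basis element with $r=0$ is $v^e$, and there is none with $r=1$. Every differential polynomial of degree $e$ in $v$ is uniquely a sum $\sum Q^iy_i$, where the $Q^i$ are differential operators over $\R$.

Let $k$ be the least degree in $v$ at which $u_t-K$ or $u_\tau-K_n$ is nonzero. In this degree, the first component of the commutation relation says that $d_nQ_5^i=d_5Q_n^i$ for each $i$, with $\rho=1$. A nonzero term requires $y_i$ to have integer weight, and by Lemma \ref{L3}(a) that weight is $1$ or $2$. Hence only $y_i=v^k$ occurs, and $k\omega\in\{1,2\}$.

If $k\omega=1$, the change $u\to u-cv^k$ removes this term from both flows, and we repeat the argument. Since the system is not triangular, we arrive at $k\omega=2$. Write $\kappa$ for the number $\lambda$ in Lemma \ref{L3}(a), and scale $v$ so that $c=1$. Then $\sigma=v^k$ has charge $\kappa+m$, and
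\begin{equation}\label{Q}
u_{t_j}=K_j+Q_j\sigma+(\text{higher degree in }v),\qquad Q_j\circ(D-\kappa u)=d_j(1).
\end{equation}

\subsection{The scalar equation for $T$}

Define $T$ by (\ref{miura}), and put $N_j=T_{t_j}-S_j(T)$. We claim that $N_5=N_n=0$.

By (B), $N_j$ has no terms of degree less than $k$ in $v$. Its part of degree $k$ is
\[
\big((D-\kappa u)\circ Q_j-d_j(1)\big)\sigma,
\]
where $d_j$ is taken with $\rho=2$. Compose this operator on the right with $D-\kappa u$ and use (\ref{Q}). The result is zero, because $D-\kappa u$ is the linearization of the Miura map and so intertwines the two linearized equations. Hence the part of degree $k$ vanishes.

Let $e>k$ be the least degree at which $N_5$ or $N_n$ is nonzero. The flows commute, and so do $S_5$ and $S_n$. The components of $(N_5,N_n)$ along some $y_i$ therefore satisfy the hypotheses of Lemma \ref{L3}(b). By (\ref{wc}), with $\omega=2/k$ and $\chi_v=(\kappa+m)/k$, its conclusion reads
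\[
\frac ek(\kappa-m)+m=\bar\kappa .
\]
This fails for $m=\kappa$. For $m=\bar\kappa$ it gives $e=0$, and for $m=0$ it gives $e<0$. The claim follows.

\subsection{The equation for $u$ has first order}

Using $u_x=T+\kappa u^2/2+v^k$, write $u_{t_j}$ as a polynomial in $u$, in $T,T_x,\dots$, and in $v,v_x,\dots$. It has the form $K_j^\circ+Y_j\sigma$ plus terms of degree greater than $k$ in $v$, where $Y_j$ is an operator over $\R$. The part of degree $k$ of $\sigma_{t_j}$ is then $(D-\kappa u)Y_j\sigma+\kappa J_j\sigma$. By Section 3.2 this has first order in $\sigma$, with leading coefficient $a_j$. Hence $Y_j=a_j$, and derivatives of $v$ occur only in terms of degree greater than $k$.

Linearize the two equations for $u$ with $T$ held fixed and $v=(u_x-\kappa u^2/2-T)^{1/k}$. We obtain new operators $A=\alpha D^i+\cdots$ and $B=\beta D^l+\cdots$ satisfying (\ref{zc}). If $v_{(i-1)x}$, with $i\ge2$, is the highest derivative of $v$ in $u_t$, then $i\le4$ by weight and
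\[
\alpha=\frac{1}{kv^{k-1}}\,\frac{\p u_t}{\p v_{(i-1)x}} .
\]
This has weight $5-i$, and all its terms have positive degree in $v$. The case $i,l\ge2$ is excluded as in Section 3.2.

Suppose that $i\ge2$ and $l\le1$. Then (\ref{lead}) holds, with $b=a_n$ modulo terms of positive degree in $v$. So the part $\alpha_e$ of $\alpha$ of lowest degree $e>0$ satisfies $\delta_n\alpha_e=-imI_n\alpha_e$. Expand $\alpha_e$ over $\R$ in monomials in $v^{\pm1},\nabla v,\dots$. By Lemma \ref{L1}(i) the coefficients are constant, and so each monomial has charge $-im$ and weight $5-i$. With $\varepsilon=e/k$, formula (\ref{wc}) gives
\[
2\varepsilon\in\mathbb Z,\qquad \varepsilon(\kappa-m)=-5m .
\]
This is impossible for $m=0$ and for $m=\kappa$. For $m=\bar\kappa$ we have $\kappa-m=\pm3$, and $3$ does not divide $10m$. The case $l\ge2>i$ is excluded in the same way, with $n$ in place of $5$, since $3\nmid n$.

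Both flows thus have the form (\ref{first}), with
\[
\Phi_j=\sigma a_j+\sum_{\varepsilon>1}\sigma^\varepsilon P_{j,\varepsilon},\qquad 2\varepsilon\in\mathbb Z .
\]
Here $P_{j,\varepsilon}\in\R$ has weight $j+1-2\varepsilon$. In $\Phi_5$ only $\varepsilon\le3$ occurs.

\subsection{The remaining coefficients}

If $\Phi_5=\sigma a_5$, the system is one of I--VI. Otherwise take the least $\varepsilon>1$ for which $(P_{5,\varepsilon},P_{n,\varepsilon})\neq0$. Then $\varepsilon\le3$. The coefficient of $\sigma^\varepsilon$ in (\ref{comm}) shows that this pair is a cocycle of charge
\[
\chi=\varepsilon m+(\varepsilon-1)\kappa .
\]
By Lemma \ref{L1}(i), $P:=P_{5,\varepsilon}$ is nonzero.

Apply (\ref{shift}) $2\varepsilon-1$ times. We obtain a cocycle whose first member has weight $5$, so by Lemma \ref{L1}(ii)
\[
(D+\lambda u)\cdots(D+(\chi-m)u)(D+\chi u)P=qI_5,\qquad \lambda=m+(\varepsilon-1)(\kappa-m),
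\]
for a constant $q$. The left side can vanish only if $P$ is constant and $\chi=0$. That would require $\varepsilon=3$ and $3m+2\kappa=0$, which is false. So $q\ne0$, and Lemma \ref{L2} gives $\lambda\in\{0,1,-2\}\setminus\{m\}$. As $\varepsilon-1\in\{\frac12,1,\frac32,2\}$, this forces
\[
m\neq\kappa,\qquad \varepsilon=2,\qquad \lambda=\kappa .
\]

Write $P=q(u_1+\beta u^2)$ and $\theta=2\beta+\kappa+2m$. The element $H$ of Lemma \ref{L2} is
\begin{align*}
H&=(D+(\kappa+m)u)(D+(\kappa+2m)u)(u_1+\beta u^2)\\
&=u_3+(\theta+\kappa+m)uu_2+\theta u_1^2+\cdots .
\end{align*}
Comparison with that lemma gives $\kappa+m=-1$ and $\theta=2$. Thus $m=\bar\kappa\neq0$. Then $I_5=a_5'/m$ has no term $u^5$, so $(\kappa+2m)\beta=0$. For $(\kappa,m)=(1,-2)$ we have $\beta=5/2$ and $\kappa+2m=-3$, a contradiction. Hence $(\kappa,m)=(-2,1)$ and $\beta=1$.

We conclude that $P_{5,2}=qT$. Proposition \ref{p2} and Lemma \ref{L1}(i) then give $P_{n,2}=qZ_n$. The coefficient of $\sigma^{5/2}$ in (\ref{comm}) is again a cocycle equation, so the terms with $\varepsilon=5/2$ vanish by the argument just given.

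It remains to find $q$ and the constant $c=P_{5,3}$. Put $\mu=2q^2-3q$. By (\ref{cubic}), the coefficient of $\sigma^3$ gives
\begin{equation}\label{last}
-cI_n-(\delta_5-I_5)P_{n,3}+\mu(TZ_n'-Z_nT')=0 .
\end{equation}
The linear terms give $P_{n,3}=-cu_{n-6}+\cdots$.

For the quadratic terms, put $s=\xi_1+\xi_2$ and $\pi=\xi_1\xi_2$, and symmetrize by summation. The symbol of the quadratic part of $K$ is $5\pi s^2$. Since $K_n$ commutes with $K$, that of $K_n$ is $5\pi s^2(s^n-p_n)/(s^5-p_5)$. Restrict to $p_5=0$, $s\neq0$. There the unknown quadratic part of $P_{n,3}$ drops out, and the symbol of $I_n$ is $5\pi(s^n-p_n)/s^4-p_{n-2}$. Equation (\ref{last}) becomes
\begin{multline*}
c\Big[\frac{5\pi p_n}{s^4}+p_{n-2}-s\big(\xi_1^3\xi_2^{n-6}+\xi_2^3\xi_1^{n-6}\big)\Big]\\
+\mu\pi(\xi_2-\xi_1)\big(\xi_2^{n-5}-\xi_1^{n-5}\big)=0 .
\end{multline*}
Take $\xi_1=-\zeta$ and $\xi_2=1$, where $\zeta$ is a primitive fifth root of unity. Then $5\pi/s^4=-1-\zeta^3-2\zeta^4$, and the equation reduces to
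\[
(1-\zeta^n)\big(3c+\mu(\zeta^2+\zeta^3)\big)=0 .
\]
Here $\zeta^n\neq1$, and $\zeta^2+\zeta^3$ takes two different values. Therefore $c=\mu=0$. Since $q\neq0$, we get $q=3/2$, which is system VII.

Finally we check that the seven systems are distinct. A change $u\to u+cv^{k/2}$ with $c\ne0$ creates the nonzero coupling term $d_5(c)v^{k/2}$, of degree less than $k$. So none of the systems is triangular, and an equivalence between two of them must be a scaling of $v$. The linear part
\[
v_t=a_5v_x+\frac{\kappa+m}{k}I_5v
\]
determines $m$ and $\kappa$. By (\ref{Q}) the scaling must then fix $\sigma$, so III and VII are also distinct. This proves Theorem \ref{main}. \qed

\section{Discussion}

We have found all non-triangular singular generalizations of the Kupershmidt equation that admit a symmetry of order $n\geq7$ prime to $5$. One such symmetry implies a full hierarchy. It also implies that the system is a scalar equation coupled to a first-order one. In particular, the three singular systems of \cite{TW} are differential substitutions away from (\ref{KK}) and (\ref{SK}).

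The result also explains why the classification in \cite{TW} produced two systems. For $k=2$ all seven systems are invariant under $v\to-v$, so all are symmetrically coupled in the variables $u\pm v$. But the linear part of $v_t$ is a total derivative only when $m=\kappa$. Hence only I and II have a potential form of weight $0$.

Our theorem does not cover symmetries of order divisible by $5$, or systems whose scalar reduction is not (\ref{Kup}). Within the class of \cite{TW} the reduction is in conservation form, and by \cite{SW} the other possible reductions there all have a third-order symmetry. The first system of \cite{TW} is nonsingular and is not considered here. We have not investigated Hamiltonian structures for IV--VII.

\end{document}
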